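\documentclass[12pt]{iopart}

\usepackage{amsfonts, amssymb, bm}
\newcommand{\nn}{\nonumber}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title[Quasi-Keplerian motion to all orders]{Quasi-Keplerian motion in Reissner-Nordstr\"{o}m spacetime to all post-Newtonian orders and its convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the quasi-Keplerian solution, to all post-Newtonian orders, for a test particle of arbitrary charge around a Reissner-Nordstr\"{o}m black hole. The angular eccentricity is an algebraic function of the orbital energy and angular momentum, and the orbit equation has no odd harmonics at any order. We prove that the post-Newtonian expansion at fixed energy and angular momentum converges to the exact motion for every stable bound orbit, including those of the Schwarzschild and the extremal black holes. The radius of convergence is set exactly by the separatrix. We also find the large-order behavior of the series for the precession and the period, and display the solution through the third post-Newtonian order.
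\end{abstract}

\vspace{1pc}
\noindent{\it Keywords}: quasi-Keplerian motion, post-Newtonian approximations, convergence, Reissner-Nordstr\"{o}m spacetime

\section{Introduction}\label{sec:intro}

Analytical solutions for the orbits around a black hole come in two kinds. The exact ones are written with elliptic functions. They go back to Hagihara for the Schwarzschild spacetime~\cite{Hagihara1931}, and are known for charged particles in the Reissner-Nordstr\"{o}m and Kerr-Newman spacetimes~\cite{Grunau2011,Hackmann2013}. The post-Newtonian (PN) ones keep the elementary form of the Kepler solution, with parameters given as series in $1/c^2$ at fixed orbital energy and angular momentum. For binary systems they were constructed at the first order~\cite{Brumberg1972,Wagoner1976,Epstein1977,Haugan1985,Damour1985} and later at higher orders~\cite{Damour1988,Schafer1993,MGS2004}.

For the Reissner-Nordstr\"{o}m spacetime, Yang and Lin gave the 1PN motion of a neutral particle~\cite{YangLin2019}. Yang, Jiang and Lin extended it to the 2PN order for a weakly coupled charged particle~\cite{YangJiangLin2022}; see also Ref.~\cite{Yang2022b}. The quasi-Keplerian solution has reached the 5PN order for Schwarzschild geodesics~\cite{Munna2020} and for equatorial Kerr geodesics~\cite{Laxman2026}, by procedures which can be continued order by order. More is known about the precession alone. There are expansions for charged bodies~\cite{WangJia2024,Henry2026}, all-order formulas derived from the radial action of neutral bodies~\cite{Kalin2020}, and Walters' Schwarzschild series in a parameter built from the exact turning points, which converges up to the separatrix~\cite{Walters2018,Katsumata2024}. To our knowledge, it has not been determined for which orbits the quasi-Keplerian series in the energy and angular momentum converge, even in the Schwarzschild case. The exact solutions do not settle this by themselves, since convergence depends on the singularities at complex values of $1/c^2$.

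In this work, we give the quasi-Keplerian solution in the Reissner-Nordstr\"{o}m spacetime to all orders, and prove that it converges for every stable bound orbit. No restriction is placed on the eccentricity, the strength of the field or the particle's charge. The solution is constructed with Legendre's classical reduction of a quartic. The main new step is to show that, throughout a complex disc of values of $1/c^2$ which reaches the separatrix, one fixed circle separates the two turning points from the other zeros of the radial polynomial.

Section \ref{sec:dyn} sets up the dynamics, and Section \ref{sec:qk} derives the solution. Section \ref{sec:rel} expresses its parameters through the energy and angular momentum. The convergence is stated and proved in Section \ref{sec:conv}, and Section \ref{sec:sum} is a summary.

\section{The dynamics for the charged test particle}\label{sec:dyn}

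Let the black hole have mass $m$ and charge $q$. We use Gaussian units with $G=m=1$ and write $\lambda=1/c^2$, so that $\lambda^n$ marks the $n$th PN order and the physical value is $\lambda=1$. We put $\sigma=q^2/m^2$ and assume $0\le\sigma\le1$. The product of the charge-to-mass ratios of the black hole and the particle is denoted by $\kappa$. The electric potential is $q/R$, and the metric in the orbital plane is
\begin{eqnarray}
\fl \rmd s^2=-\frac{\Delta}{\lambda R^2}\rmd t^2+\frac{R^2}{\Delta}\rmd R^2+R^2\rmd\phi^2~,\qquad \Delta=R^2-2\lambda R+\sigma\lambda^2~.
\end{eqnarray}
The horizons are at $R_\pm=\lambda(1\pm\sqrt{1-\sigma})$. In the harmonic coordinates~\cite{LinJiang2014} the particle's position is $\bm{x}=r(\cos\phi\,\bm{e}_x+\sin\phi\,\bm{e}_y)$ with $r=R-\lambda$.

Let $\cE=-\eps$ and $\cJ\ge0$ be the orbital energy and angular momentum per unit mass, and let $\gamma=1-\lambda\eps$. With a dot for the derivative in proper time, the first integrals are
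\begin{eqnarray}
R^4\dot R^2=-P~,\qquad R^2\dot\phi=\cJ~,\qquad \dot t=\frac{R(\gamma R-\lambda\kappa)}{\Delta}~,\label{eom}
\end{eqnarray}
where
\begin{eqnarray}
P(R,\lambda)&=&\lambda^{-1}\big[\Delta\,(R^2+\lambda\cJ^2)-R^2(\gamma R-\lambda\kappa)^2\big]\nn\\
&=&bR^4-2AR^3+(\cJ^2+\lambda\omega)R^2-2\lambda\cJ^2R+\sigma\lambda^2\cJ^2~,\label{P}
\end{eqnarray}
\begin{eqnarray}
b=2\eps-\lambda\eps^2~,\qquad A=1-\kappa+\lambda\kappa\eps~,\qquad \omega=\sigma-\kappa^2~.\label{bA}
\end{eqnarray}
The PN expansion is the Taylor expansion in $\lambda$ at fixed $\eps,\cJ,\sigma,\kappa$. For $\chi>0$ we have the scaling
\begin{eqnarray}
P(\chi R,\chi\lambda;\eps,\cJ)=\chi^3P(R,\lambda;\chi\eps,\cJ/\sqrt{\chi})~.\label{scaling}
\end{eqnarray}

By a \emph{stable bound orbit} we mean a motion between two zeros $R_1\ge R_2>R_+$ of $P$, such that $P/[(R-R_1)(R-R_2)]$ and $\dot t$ are positive on $[R_2,R_1]$. This covers all eccentric periodic radial motions outside the horizon, as well as the strictly stable circular orbits.

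For such an orbit $P$ is positive just below $R_2$, while $P(R_\pm)\le0\le P(0)$. Hence there are two more zeros,
\begin{eqnarray}
0\le R_4\le R_-\le R_+\le R_3<R_2\le R_1~.\label{order}
\end{eqnarray}
(A zero at $R_+=R_-$ is double, by the first line of Eq.\,(\ref{P}).) It follows that $\cJ>0$ and $b>0$, that is, $\gamma^2<1$. The sum of the zeros exceeds $3\lambda$, so
\begin{eqnarray}
\frac{2(1-\kappa\gamma)}{1-\gamma^2}>3~.
\end{eqnarray}
If $\gamma\le0$, then $\dot t>0$ would give $\kappa<\gamma$, and the left side would be at most $2$. For $\gamma>0$ and $\kappa\ge1$ it would also be at most $2$. Thus every stable bound orbit has
\begin{eqnarray}
0<\gamma<1~,\qquad \kappa<1~.\label{range}
\end{eqnarray}

\section{The quasi-Keplerian motion in Reissner-Nordstr\"{o}m spacetime}\label{sec:qk}

We factor the radial polynomial as $P=b\,US$, with
\begin{eqnarray}
U=(R-R_1)(R-R_2)=(R-a)^2-D^2~,\\
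S=(R-R_3)(R-R_4)=R^2-2\lambda s_1R+\lambda^2s_2~.
\end{eqnarray}
The Kepler problem is the case $\lambda=0$, in which $S=R^2$, $a=(1-\kappa)/(2\eps)$ and $a^2-D^2=\cJ^2/(2\eps)$. All the formulas of this section are exact.

\subsection{The Damour-Deruelle representation}

We introduce the eccentric anomaly $u$ by $R=a-D\cos u$ with $D\ge0$, so that
\begin{eqnarray}
r=a_r-D\cos u=a_r(1-e_r\cos u)~,\qquad a_r=a-\lambda~.\label{ru}
\end{eqnarray}
Eq.\,(\ref{eom}) then becomes
\begin{eqnarray}
\frac{\rmd\phi}{\rmd u}=\frac{\cJ}{\sqrt{bS}}~,\qquad \frac{\rmd t}{\rmd u}=\frac{H}{\sqrt b}~,\qquad H=\frac{R^3(\gamma R-\lambda\kappa)}{\Delta\sqrt S}~.\label{du}
\end{eqnarray}

To find the true anomaly we follow Legendre's reduction~\cite{WW}. By Rolle's theorem for $S/U$, there is a point $R_0\in[R_4,R_3]$ at which
\begin{eqnarray}
US'-U'S=0~.\label{wronskian}
\end{eqnarray}
This is a quadratic equation. We define
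\begin{eqnarray}
\fl a_0=a-R_0~,\qquad N^2=U(R_0)=a_0^2-D^2~,\qquad \nu=\frac{S(R_0)}{N^2}~,\qquad e_\phi=\frac{D}{a_0}~.\label{ephi}
\end{eqnarray}
Since $R_0<R_2$, we have $0\le e_\phi<1$. The true anomaly $v$ is the continuous function of $u$ which vanishes at $u=0$ and obeys
\begin{eqnarray}
\tan\frac v2=\Big(\frac{1+e_\phi}{1-e_\phi}\Big)^{\!\frac12}\tan\frac u2~.\label{vu}
\end{eqnarray}
The usual Keplerian identities give
\begin{eqnarray}
\fl Y\equiv\frac1{R-R_0}=\frac{a_0+D\cos v}{N^2}~,\qquad \rmd u=\frac{\rmd v}{NY}~,\qquad Y^2U=-\frac{D^2\sin^2v}{N^2}~.\label{Y}
\end{eqnarray}
By Eq.\,(\ref{wronskian}), $S-\nu U$ has a double zero at $R_0$, and so equals $(1-\nu)(R-R_0)^2$. Therefore
\begin{eqnarray}
\fl N^2Y^2S=\Omega^2(1-k^2\cos^2v)~,\qquad \Omega^2=N^2-\nu a_0^2~,\qquad k^2=-\frac{\nu D^2}{\Omega^2}~,\label{legendre}
\end{eqnarray}
where $0\le k^2<1$ because $\nu\le0$. The first of Eqs.\,(\ref{du}) now reads
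\begin{eqnarray}
\frac{\rmd\phi}{\rmd v}=\frac{\cJ}{\Omega\sqrt b}\,(1-k^2\cos^2v)^{-\frac12}~.\label{dphidv}
\end{eqnarray}
We take $t=\phi=0$ at $u=0$. The binomial series gives the orbit equation
\begin{eqnarray}
\phi\,\Big(\frac{2\pi}{\Phi}\Big)=v+\sum_{j\ge1}c_j\sin2jv~,\label{orbit}
\end{eqnarray}
\begin{eqnarray}
\fl \Phi=\frac{4\cJ K(k)}{\Omega\sqrt b}~,\qquad c_j=\frac{\pi}{2jK(k)}\sum_{n\ge j}{2n\choose n}{2n\choose n-j}\Big(\frac{k^2}{16}\Big)^{\!n}~,\label{cj}
\end{eqnarray}
where $K$ is the complete elliptic integral of the first kind. The precession per revolution is $\Phi-2\pi$.

In the PN literature $e_\phi$ is defined by the absence of $\sin v$ from the orbit equation~\cite{MGS2004,YangJiangLin2022,Laxman2026}. This fixes it uniquely, since a change of $e_\phi$ at order $\lambda^n$ adds a multiple of $\sin v$ at that order. Hence Eq.\,(\ref{ephi}) gives the standard angular eccentricity in algebraic form, and Eq.\,(\ref{orbit}) shows that removing $\sin v$ removes every odd harmonic at every order.

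For the time dependence, we substitute $R=R_0+1/Y$ into $H$ and define $G(Y)$ by
\begin{eqnarray}
YH&=&\frac{(1+R_0Y)^3\,[\gamma+(\gamma R_0-\lambda\kappa)Y]}{(Y^2\Delta)\,(Y^2S)^{\frac12}}\nn\\
&=&\gamma+\big[\gamma R_0+\lambda(2\gamma-\kappa+\gamma s_1)\big]Y+Y^2G(Y)~.\label{G}
\end{eqnarray}
Here $Y^2\Delta=1+2(R_0-\lambda)Y+\Delta(R_0)Y^2$ and $Y^2S=1+2(R_0-\lambda s_1)Y+S(R_0)Y^2$, so $G$ is regular at $Y=0$. We thus have $H=\gamma R+\lambda(2\gamma-\kappa+\gamma s_1)+YG$. Integrating with Eq.\,(\ref{Y}) and the relation $a+\lambda s_1=A/b$, we get the Kepler equation
\begin{eqnarray}
t=t_0u-\frac{\gamma D}{\sqrt b}\sin u+g_0v+\sum_{j\ge1}g_j\sin jv~,\label{kepler}
\end{eqnarray}
\begin{eqnarray}
\fl t_0=\frac{\gamma A}{b^{3/2}}+\frac{\lambda(2\gamma-\kappa)}{b^{1/2}}~,\qquad g_j=\frac{p_j}{2\pi N\sqrt b}\int_0^{2\pi}G(Y)\cos jv\,\rmd v~,\label{gj}
\end{eqnarray}
with $p_0=1$ and $p_j=2/j$ for $j\ge1$. The radial period and the time eccentricity are
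\begin{eqnarray}
T=2\pi(t_0+g_0)~,\qquad e_t=\frac{2\pi\gamma D}{T\sqrt b}~,
\end{eqnarray}
and multiplying Eq.\,(\ref{kepler}) by $2\pi/T$ gives its customary form, which begins with $u-e_t\sin u$.

\subsection{The Brumberg and Epstein-Haugan representations}

Eq.\,(\ref{Y}) can be written as a conic with a constant radial shift,
\begin{eqnarray}
r=R_0-\lambda+\frac{a_0(1-e_\phi^2)}{1+e_\phi\cos v}~.\label{brumberg}
\end{eqnarray}
The shift $R_0-\lambda$ starts at the 2PN order, so this extends Brumberg's form~\cite{Brumberg1972}.

The Epstein-Haugan form~\cite{Epstein1977,Haugan1985} uses the angle $\eta=2\pi\phi/\Phi$. By Eq.\,(\ref{dphidv}), $v+\pi/2$ is the Jacobi amplitude of $K(1+2\eta/\pi)$. The Fourier series of the amplitude~\cite{WW} gives
\begin{eqnarray}
v=\eta+\sum_{j\ge1}\frac{2(-\hat q)^j}{j(1+\hat q^{2j})}\sin2j\eta~,\label{EH}
\end{eqnarray}
where $\hat q=k^2/16+k^4/32+\cdots$ is the elliptic nome. Eqs.\,(\ref{brumberg}) and (\ref{EH}) express $r$ as a periodic function of $\eta$.

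\section{The quasi-Keplerian parameters in terms of the orbital energy and angular momentum}\label{sec:rel}

\subsection{The relations at an arbitrary order}

Let $\Gamma=b(a^2-D^2)/\cJ^2$. Comparing the coefficients in $P=b\,US$ gives
\begin{eqnarray}
a=\frac Ab-\lambda s_1~,\qquad \Gamma=1+\frac{\lambda(\omega-4bas_1-\lambda bs_2)}{\cJ^2}~,\nn\\
s_2=\frac\sigma\Gamma~,\qquad s_1=\frac1\Gamma\Big(1-\frac{\lambda bas_2}{\cJ^2}\Big)~,\label{rec}
\end{eqnarray}
and Eq.\,(\ref{wronskian}) can be written as
\begin{eqnarray}
R_0=\frac{\lambda s_1(a^2-D^2)-\lambda^2as_2+(a-\lambda s_1)R_0^2}{a^2-D^2-\lambda^2s_2}~.\label{rec0}
\end{eqnarray}
Starting from $s_1=1$, $s_2=\sigma$ and $R_0=0$, each iteration of these equations gains at least one order. By the implicit function theorem the solution is analytic near $\lambda=0$.

Since $R_0,R_3,R_4,R_\pm$ are $O(\lambda)$, we have $k^2=O(\lambda^2)$, and $G=\sum_nG_nY^n$ with $G_n=O(\lambda^{n+2})$. Eq.\,(\ref{gj}) gives, as a series in $\lambda$,
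\begin{eqnarray}
g_j=\frac{p_j}{N\sqrt b}\sum_{n\ge j}\frac{G_n}{N^{2n}}\sum_{0\le 2l\le n-j}\frac{n!\,a_0^{\,n-j-2l}(D/2)^{j+2l}}{l!\,(l+j)!\,(n-j-2l)!}~.\label{gjseries}
\end{eqnarray}
In particular $c_j=O(\lambda^{2j})$ and $g_j=O(\lambda^{j+2})$, so only finitely many harmonics occur at each order.

For $\Phi$ and $T$ the iteration can be avoided by Sommerfeld's contour method~\cite{Damour1988,Kalin2020}. If $\Psi$ is analytic near the segment described by $Y$, then $\int_0^{2\pi}\Psi\,\rmd v=-\rmi N\oint\Psi\,(Y^2U)^{-1/2}\rmd Y$ around that segment. Suppose that a circle $R=R_c\rme^{\rmi\psi}$ encloses $R_0,R_3,R_4,R_\pm$ and leaves $R_1,R_2$ outside. We move the contour onto this circle. The part of $H$ which is polynomial in $R$ integrates to zero there, and we obtain
\begin{eqnarray}
\fl \Phi=\int_0^{2\pi}\frac{\rmd\psi}{\sqrt F}~,\qquad 2\pi g_0=\int_0^{2\pi}\frac{R^3(\gamma R-\lambda\kappa)}{\cJ\Delta}\frac{\rmd\psi}{\sqrt F}~,\qquad F=\frac{P}{\cJ^2R^2}~.\label{contour}
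\end{eqnarray}
For small $R_c$ and $|\lambda|\ll R_c$, we expand $F^{-1/2}$ about $F=1+\lambda\omega/\cJ^2$ and keep the terms independent of $R$. The result is
\begin{eqnarray}
\fl \frac{\Phi}{2\pi}=\sum_{n\ge0}\lambda^n\sum_{j,l=0}^{\lfloor n/2\rfloor}
\frac{(\frac12)_{2n-j-l}\,4^{n-j-l}(-\sigma)^j(-b)^lA^{n-2l}}{j!\,l!\,(n-2j)!\,(n-2l)!\,\cJ^{2n-2l}}
\Big(1+\frac{\lambda\omega}{\cJ^2}\Big)^{\!j+l-2n-\frac12},\label{Phiall}
\end{eqnarray}
where $(\frac12)_p$ is the rising factorial.

\subsection{The relations at the third post-Newtonian order}

To keep the formulas short, we leave $A$, $b$ and $\gamma$ unexpanded; they are linear in $\lambda$. With $W=4A-\omega$, Eq.\,(\ref{rec}) gives $s_1=1+\lambda s_{11}+\lambda^2s_{12}+O(\lambda^3)$, where
\begin{eqnarray}
\fl s_{11}=\frac{W-\sigma A}{\cJ^2}~,\qquad s_{12}=\frac{W^2+4AW-2\sigma A(W+2A)}{\cJ^4}-\frac{2(2-\sigma)b}{\cJ^2}~.
\end{eqnarray}
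Up to terms of order $\lambda^4$, the parameters are
\begin{eqnarray}
\fl a_r=\frac Ab-2\lambda-\lambda^2s_{11}-\lambda^3s_{12}~,\\
\fl b^2D^2=A^2-b\cJ^2+\lambda b(2A-\omega)+\lambda^2b\big[2As_{11}-(3-\sigma)b\big]\nn\\
+\lambda^3b\Big[2As_{12}-b\Big(6s_{11}-\frac{\sigma W}{\cJ^2}\Big)\Big]~,\\
\fl R_0=\lambda+\lambda^2\,\frac{W+A-2\sigma A}{\cJ^2}\nn\\
+\lambda^3\Big[\frac{W^2+7AW+2A^2-4\sigma A(W+2A)}{\cJ^4}-\frac{2(3-2\sigma)b}{\cJ^2}\Big]~,\\
\fl c_1=\frac{\lambda^2b^2D^2}{8\cJ^4}\Big[1-\sigma+\lambda\,\frac{4(W+A)-3\sigma(W+2A)}{\cJ^2}\Big]~,\\
\fl g_0=\frac{3\lambda^2}{2\cJ}\big[(5-\sigma)\gamma-2\kappa\big]+\frac{5\lambda^3}{4\cJ^3}\big[14A(3-\sigma)-2\kappa A(7-\sigma)-\omega(7-\sigma-2\kappa)\big]~,\\
\fl g_1=\frac{\lambda^3bD}{2\cJ^3}\big[20-12\sigma-3\kappa(3-\sigma)\big]~,\\
\fl \frac{\Phi}{2\pi}=1+\lambda\,\frac{6A-\omega}{2\cJ^2}+\frac{3\lambda^2}{8}\Big[\frac{10(7-\sigma)A^2-20A\omega+\omega^2}{\cJ^4}-\frac{2(5-\sigma)b}{\cJ^2}\Big]\nn\\
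+\frac{5\lambda^3}{16\cJ^6}\big[84(11-3\sigma)A^3-42(9-\sigma)A^2\omega+42A\omega^2-\omega^3\big]\nn\\
-\frac{15\lambda^3b}{8\cJ^4}\big[14(3-\sigma)A-(7-\sigma)\omega\big]~.
\end{eqnarray}

At the first order and for $\kappa=0$, these reproduce $a_r$, $e_r$, $e_t$, the period and the precession of Ref.~\cite{YangLin2019}. At the second order and for $\kappa=0$, our $a_r$, $e_\phi/e_r$, $c_1$, $g_0$ and $\Phi$ agree with Ref.~\cite{YangJiangLin2022}. That work assumes $|\kappa|\ll1$, and its term $C_3/r^2$ loses a factor $(1-\kappa)^2$ between Eqs.\,(37) and (38) of the arXiv version. When this factor is restored, the agreement holds for all $\kappa$.

\section{The convergence of the post-Newtonian series}\label{sec:conv}

We define the $n$PN solution $\bm{x}_n(t)$ by Eqs.\,(\ref{ru}), (\ref{vu}), (\ref{orbit}) and (\ref{kepler}), with $e_\phi=D/a_0$, after replacing each of the parameters
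\begin{eqnarray}
\fl a_r~,\quad a_0~,\quad D^2~,\quad t_0~,\quad \gamma/\sqrt b~,\quad \Phi~,\quad c_j~,\quad g_j~(j~\mbox{even})~,\quad g_j/D~(j~\mbox{odd})\label{list}
\end{eqnarray}
by its Taylor polynomial of degree $n$ and setting $\lambda=1$. For a circular orbit we put $D=0$. We expand $D^2$ because $D$ has a branch point at the value of $\lambda$ for which the orbit is circular; this is also why the literature expands the squared eccentricities.

Our main result is the following. \emph{Consider any stable bound orbit at $\lambda=1$, with $0\le\sigma\le1$ and any $\kappa$, and vary $\lambda$ at fixed $\cE,\cJ,\sigma,\kappa$.}
\begin{enumerate}
\item \emph{The orbit remains stable and bound for $1\le\lambda<\lambda_s$, where $1<\lambda_s<1/\eps$. At $\lambda_s$ it reaches the separatrix: $R_1>R_2=R_3\equiv R_*>R_+$.}
\item \emph{The parameters (\ref{list}) are analytic in the complex disc $|\lambda|<\lambda_s$, so their PN series converge to the exact values. For each $\rho\in(1,\lambda_s)$ there is a constant $C$ such that, for all large $n$ and all $t$,}
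\begin{eqnarray}
|\bm{x}_n(t)-\bm{x}(t)|\le C\,(1+|t|)\,\rho^{-n}~.\label{error}
\end{eqnarray}
\item \emph{The series $\Phi=\sum\Phi_n\lambda^n$ and $T=\sum T_n\lambda^n$ have the radius of convergence $\lambda_s$. As $n\to\infty$,}
\begin{eqnarray}
\Phi_n\sim\frac{\lambda_s^{-n}}{n\sqrt\delta}~,\qquad \frac{T_n}{\Phi_n}\to\frac{R_*^3(\gamma R_*-\lambda_s\kappa)}{\cJ\Delta(R_*)}~,\label{large}
\end{eqnarray}
\emph{where $\delta=b(R_1-R_*)(R_*-R_4)/\cJ^2$, and $b,\gamma,\Delta,R_1,R_4$ are evaluated at $\lambda_s$.}
\end{enumerate}
The next four subsections give the proof.

\subsection{The approach to the separatrix}

We first show that $\partial P/\partial\lambda<0$ at any zero $R>R_+$ of $P$ with $\gamma R>\lambda\kappa$. By Eq.\,(\ref{scaling}) it is enough to take $\lambda=1$. At this zero we define
\begin{eqnarray}
x=1/R~,\qquad s=\sigma x^2~,\qquad y=x-s~,\qquad f=1-2x+s~,\nn\\
\ell=\cJ^2x^2~,\qquad \mu=\eps+\kappa x~.\label{xsy}
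\end{eqnarray}
Then $\mu<1$, and $P=0$ reads $(1-\mu)^2=f(1+\ell)$. The condition $\sigma\le1$ gives $s\le x^2$, $0<\sqrt f\le1-x$ and $y\ge x(1-x)\ge x\sqrt f$. Since $\ell\ge2(\sqrt{1+\ell}-1)$, we have $\ell y\ge2x(1-\mu-\sqrt f)\ge2x(x-\mu)$. Therefore
\begin{eqnarray}
\ell y+\mu^2-s\ge(\mu-x)^2\ge0~,\label{key}
\end{eqnarray}
and Eq.\,(\ref{P}) gives
\begin{eqnarray}
\frac{\partial P}{\partial\lambda}=-R^4(2\ell y+\mu^2-s)<0~.
\end{eqnarray}

It follows that a stable bound orbit survives a small increase of $\lambda$, that a circular one becomes eccentric, and that $R_1$ strictly increases while $R_2$ strictly decreases. Let $[1,\lambda_s)$ be the largest interval on which the orbit survives. Eq.\,(\ref{range}) gives $\lambda_s\le1/\eps$. Hence $b\ge\eps$, and the four zeros have finite real limits at $\lambda_s$, with $R_1>R_2$. Note that $\dot t$ cannot vanish where $R>R_+$ and $P\le0$. If $R_2>R_3$ held in the limit, the orbit would thus be stable and bound at $\lambda_s$, and would survive beyond it. So $R_2=R_3=R_*$.

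If $R_*=R_+$, then $P=P'=0$ there would force $\sigma=1$ and $\kappa=\gamma$. This gives $P=(R-\lambda)^2(bR^2+\cJ^2)$, which has non-real zeros. Hence $R_*>R_+$. This proves (i), except for the strictness of $\lambda_s<1/\eps$, which follows from Eq.\,(\ref{gz}) below.

\subsection{The separation of the zeros for complex $\lambda$}

In this subsection we rescale by Eq.\,(\ref{scaling}) so that $\lambda_s=1$, and take the quantities (\ref{xsy}) at $R=R_*$. We shall prove that
\begin{eqnarray}
P(R,\lambda)\ne0\qquad\mbox{for}\quad |R|=R_*~,\quad |\lambda|\le1~,\quad (R,\lambda)\ne(R_*,1)~.\label{nozero}
\end{eqnarray}

Put $R=R_*z$, $\lambda=zw$, $Z=1-z$ and $X=1-w$. The function $F$ of Eq.\,(\ref{contour}) is the sum of
\begin{eqnarray}
\frac{\Delta}{R^2}=f+2yX+sX^2\qquad\mbox{and}\qquad \frac{bR^2-2AR+\lambda\omega}{\cJ^2}~.\nn
\end{eqnarray}
The second term is linear in $\lambda$. At $\lambda=1$ it is a quadratic in $z$, whose value and slope at $z=1$ are $-f$ and $-2y$, because $R_*$ is a double zero. Consequently
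\begin{eqnarray}
F=2y(X+Z)+sX^2+\beta Z^2+(1-zw)\,Q(z)~,\label{F}\\
\beta=\frac{\eps(2-\eps)}{\ell}>0~,\qquad Q(z)=\frac{(\mu-\eps Z)^2-s}{\ell}~.
\end{eqnarray}
At $\lambda=1$ this is $F=Z^2(\beta z^2-2yz+s)/z^2$. The last quadratic vanishes at $R_1/R_*>1$ and $R_4/R_*<1$. The constant $\delta$ of Eq.\,(\ref{large}) is therefore
\begin{eqnarray}
\delta=2y-\beta-s>0~.\label{delta}
\end{eqnarray}

\medskip\noindent\emph{Bounds on the parameters.}
Let $\zeta=(1-\mu)/f$, so that $1+\ell=\zeta^2f$ and $\zeta>1/(1-x)$. The condition on the slope reads
\begin{eqnarray}
\gamma(1-\mu)=1-x+\ell y~,\qquad\mbox{or}\qquad \gamma=\frac1\zeta+\zeta y~.\label{gz}
\end{eqnarray}
Hence $2\sqrt y\le\gamma<1$, which gives $\eps<1$ and $y<\frac14$. From $\gamma<1$ and $y\ge x(1-x)$ we also get $(\zeta x-1)[\zeta(1-x)-1]<0$, so that $x<1/\zeta<1-x$. Thus $x<\frac12$, $s<\frac14$, $f=1-2y-s>\frac14$ and $\mu<1-\sqrt f<\frac12$. Moreover $2f+3y=2-y-2s>\frac54$, so
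\begin{eqnarray}
2(1-\mu)-3\eps=(2f+3y)\zeta+\frac3\zeta-3>\sqrt{15}-3>0~.\label{mueps}
\end{eqnarray}

For $z=\rme^{\rmi\psi}$ we write $h=1-\cos\psi$ and $\mu_\psi=\mu-\eps h$. Then
\begin{eqnarray}
\ell\re Q=\mu_\psi^2-\eps^2\sin^2\psi-s~,\qquad \ell\im Q=2\eps\mu_\psi\sin\psi~.\label{Q}
\end{eqnarray}
We define $M(\psi)=2y+\beta h+\re Q$. Using $\sin^2\psi=h(2-h)$ and Eqs.\,(\ref{key}) and (\ref{mueps}), we find
\begin{eqnarray}
M=y+\frac{\ell y+\mu^2-s}{\ell}+\frac{\eps h}{\ell}\big[2(1-\mu)-3\eps+2\eps h\big]\ge y~.\label{M}
\end{eqnarray}
For $z=1$ we have $F=X[M(0)+sX]$, and for $w=1$ we have $F=Z[2y+\beta Z+Q]$. Both brackets have a positive real part when $|z|=1$ and $|w|\le1$. In these two cases $F$ vanishes only at $z=w=1$.

\medskip\noindent\emph{There are no other zeros with $|z|=|w|=1$.}
Suppose that $F=0$ at such a point with $z\ne1$ and $w\ne1$. By complex conjugation we may take $0<\psi\le\pi$. We can write
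\begin{eqnarray}
\frac1Z=\frac{1+\rmi\alpha_1}2~,\qquad \frac1X=\frac{1-\rmi\alpha_2}2~,
\end{eqnarray}
with $\alpha_1=\cot(\psi/2)\ge0$ and $\alpha_2$ real, and we put
\begin{eqnarray}
\theta=\frac{\alpha_1-\alpha_2}2~,\qquad B_1=\frac{\beta}{1+\alpha_1^2}=\frac{\beta h}2~,\qquad B_2=\frac{s}{1+\alpha_2^2}~.
\end{eqnarray}
Since $1-zw=\rmi\theta XZ$, the real and imaginary parts of $F/(XZ)=0$ are
\begin{eqnarray}
2y+(1-\alpha_1\alpha_2)(B_1+B_2)-\theta\im Q=0~,\label{real}\\
\theta\,(2y+\re Q)+(\alpha_1+\alpha_2)(B_2-B_1)=0~.\label{imag}
\end{eqnarray}
Adding $\theta$ times Eq.\,(\ref{imag}) to Eq.\,(\ref{real}) gives
\begin{eqnarray}
I\equiv\delta+\beta h+M\theta^2-\theta\im Q=-2B_2(1+\theta^2)\le0~.\label{I}
\end{eqnarray}
We obtain a contradiction by showing that $I>0$.

First let $\mu\ge-\frac12$. Then $\eps\le\frac12$. Indeed, $\gamma<\frac12$ would give $y<\frac1{16}$ and $x\le2y<\frac18$, and Eq.\,(\ref{gz}) would give $1-\mu>\frac74$. It follows that $|\mu_\psi|\le(1+h)/2$, and so $\mu_\psi^2(2-h)\le1$. With $\beta<2y\le2M$ we get
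\begin{eqnarray}
(\im Q)^2=\frac{4\beta^2h\,\mu_\psi^2(2-h)}{(2-\eps)^2}\le\frac{16}9\beta^2h\le4\beta hM~.
\end{eqnarray}
The quadratic $\beta h+M\theta^2-\theta\im Q$ is thus non-negative, and $I\ge\delta>0$.

Next let $\mu<-\frac12$. Then $\ell>1$, $\im Q\le0$, and $|\mu_\psi|>\eps(\frac32-\cos\psi)>\eps\sin\psi$. Hence
\begin{eqnarray}
2y+\re Q\ge2y-s/\ell\ge2y-s>\delta~.
\end{eqnarray}
Eq.\,(\ref{I}) requires $\theta<0$, that is, $\alpha_2>\alpha_1\ge0$. Eq.\,(\ref{imag}) then gives $B_2>B_1$, and so $s>\beta$. On the other hand, $\zeta f>\frac32$ and $\zeta y<1$ imply $x(1-x)\le y<\frac23f\le\frac23(1-x)^2$. Thus $x<\frac25$ and $2x>5s$, which gives $\delta=2x-3s-\beta>\beta$. Completing a square with Eq.\,(\ref{Q}), and using $\eps^2/\ell<\beta$, we find
\begin{eqnarray}
\fl I=\delta+\Big(2y-\frac s\ell\Big)\theta^2+\frac{(\theta\mu_\psi-\eps\sin\psi)^2}{\ell}+\Big(\beta h-\frac{\eps^2\sin^2\psi}{\ell}\Big)(1+\theta^2)\nn\\
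\ge(\delta-\beta)(1+\theta^2)>0~.
\end{eqnarray}

\medskip\noindent\emph{There are no zeros with $|z|=1$ and $|w|<1$.}
By the argument principle, the number of zeros of $F$ in $|w|<1$ is the same for all $z$ on the connected arc $|z|=1$, $z\ne1$. At $z=-1$,
\begin{eqnarray}
F=2M(\pi)+[2y-Q(-1)]X+sX^2~.
\end{eqnarray}
The real part of the first two terms is linear in $\re X\in[0,2]$. Its end values are $2M(\pi)$ and $8y+4\beta$, both at least $2y$. Since $\re (X^2)\ge-1$, we have $\re F\ge2y-s>0$. The number of zeros is therefore zero, and Eq.\,(\ref{nozero}) is proved.

\subsection{The analyticity and the truncation error}

We return to the original scale. For real $\lambda\in[1,\lambda_s)$ we have $R_4<R_*<R_2$. Also $P(R_*,\lambda)>0$, by the formula for $F$ at $z=1$, and so $R_3<R_*$. By Eq.\,(\ref{nozero}) no zero can cross the circle $|R|=R_*$ while $|\lambda|<\lambda_s$, and $b\ne0$ there because $\lambda_s\eps<1$. Thus exactly two zeros lie inside the circle and two outside, throughout the disc. The symmetric functions of each pair are analytic in $\lambda$. At $\lambda=0$ the inner pair is the double zero $R=0$. Hence $a$, $D^2$, $s_1$ and $s_2$ are analytic in the disc, their Taylor series are those generated by Eq.\,(\ref{rec}), and they take the physical values at $\lambda=1$.

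For $R_0$ we use a classical argument of B\^{o}cher (see Ref.~\cite{Marden}). On the circle, $\re[R/(R-R_i)]$ exceeds $\frac12$ if $R_i$ is inside, and is less than $\frac12$ if $R_i$ is outside. Therefore
\begin{eqnarray}
\re\frac{R\,(US'-U'S)}{US}>0\qquad\mbox{for}\quad |R|=R_*~.
\end{eqnarray}
By the argument principle, Eq.\,(\ref{wronskian}) has exactly one root inside the circle, and it is simple. So $R_0$ and $a_0$ are analytic. Since $U(R_0)\ne0$, the same is true of $N$ and $1/N$.

The map $Y=1/(R-R_0)$ sends the region $|R|>R_*$, including infinity, onto an open disc $\mathcal{D}_\lambda$ containing $Y=0$. The points $R_3$, $R_4$ and $R_\pm$ are inside the circle, so $Y^2S$ and $Y^2\Delta$ do not vanish on $\mathcal{D}_\lambda$. Hence $(Y^2S)^{-1/2}$, normalized to $1$ at $Y=0$, and $G$ are jointly analytic for $|\lambda|<\lambda_s$ and $Y\in\mathcal{D}_\lambda$. The disc $\mathcal{D}_\lambda$ contains the images $(a_0\mp D)/N^2$ of $R_1$ and $R_2$. Being convex, it contains $Y=(a_0+D\cos v)/N^2$ for every real $v$.

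Along this segment we can write $G=G_++DG_-$, where $G_\pm$ are even and locally analytic in $D$. They are therefore analytic in $\lambda$ throughout the disc, and continuous in $(v,\lambda)$. As $D\to-D$ is equivalent to $v\to v+\pi$, $G_+$ contains the even harmonics and $G_-$ the odd ones. This gives the analyticity of $g_j$ for even $j$ and of $g_j/D$ for odd $j$.

Eq.\,(\ref{legendre}) is an algebraic identity, and its left side does not vanish for any real $v$. Hence $\Omega\ne0$, and $k^2$ is analytic with values outside $[1,\infty)$. Then $(1-k^2\cos^2v)^{-1/2}$ is analytic in $\lambda$ and has a positive real part, so $K\ne0$. Thus $\Phi$ and the $c_j$ are analytic. The nome is an analytic function of $k^2$ outside $[1,\infty)$, with $|\hat q|<1$~\cite{WW}, so the right side of Eq.\,(\ref{EH}) is analytic in the same disc for all real $\eta$.

Now fix $\rho\in(1,\lambda_s)$. If an analytic function is bounded by $C_0$ on $|\lambda|=\rho$, Cauchy's estimate bounds the error of its Taylor polynomial of degree $n$ at $\lambda=1$ by $C_0\rho^{-n}/(\rho-1)$. We apply this to the first six parameters in (\ref{list}), and, uniformly in $v$, to $G_\pm/(N\sqrt b)$ and $(1-k^2\cos^2v)^{-1/2}/K$. The errors of $D$ and $e_\phi$ are then $O(\rho^{-n})$, and since $e_\phi<1$, so are those of $r$, $\rmd\phi/\rmd u$ and $\rmd t/\rmd u$, uniformly in $u$. The exact $\rmd t/\rmd u$ is positive and periodic. For large $n$ the truncated Kepler equation can therefore be inverted, and the error in $u$ at the time $t$ is $O(|t|\rho^{-n})$. Eq.\,(\ref{error}) follows, and (ii) is proved.

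\subsection{The behavior at large orders}

We rescale again so that $\lambda_s=1$; Eq.\,(\ref{large}) keeps its form under this scaling. We use Eq.\,(\ref{contour}) with $R_c=R_*$. By Eq.\,(\ref{nozero}), $\Phi$ and $T$ are analytic at every point of $|\lambda|=1$ except $\lambda=1$. Near that point, only a neighborhood of $\psi=0$ can produce a singularity. There Eq.\,(\ref{F}) gives
\begin{eqnarray}
F=\delta\psi^2+M(0)(1-\lambda)+O\big(|\psi|^3+|\psi||1-\lambda|+|1-\lambda|^2\big)~.
\end{eqnarray}
Since $\delta>0$ and $M(0)>0$, an analytic change of the variable $\psi$ brings this to $F=\xi^2+\varpi(\lambda)$. Here $\varpi$ has a simple zero at $\lambda=1$, and $\rmd\psi/\rmd\xi=\delta^{-1/2}$ at $\xi=0$, $\lambda=1$.

We expand the regular factor of each integrand in powers of $\xi$ on a small interval $[-\xi_0,\xi_0]$. The odd powers drop out. The integrals $I_j=\int_{-\xi_0}^{\xi_0}\xi^{2j}(\xi^2+\varpi)^{-1/2}\rmd\xi$ obey
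\begin{eqnarray}
I_0=-\ln\varpi+2\ln\Big(\xi_0+\sqrt{\xi_0^2+\varpi}\Big)~,\nn\\
2jI_j=2\xi_0^{2j-1}\sqrt{\xi_0^2+\varpi}-(2j-1)\,\varpi I_{j-1}~.
\end{eqnarray}
For small $\varpi$, the logarithmic and the regular parts of the resulting series both converge geometrically. Hence
\begin{eqnarray}
\Phi=-L_1(\lambda)\ln(1-\lambda)+L_2(\lambda)~,\qquad L_1(1)=\delta^{-\frac12}~,
\end{eqnarray}
with $L_1$ and $L_2$ analytic near $\lambda=1$. The same holds for $T$, with $L_1(1)$ multiplied by the positive value of $R^3(\gamma R-\kappa)/(\cJ\Delta)$ at $R_*$. If a function is analytic on the closed unit disc except for one singularity of this form, its Taylor coefficients are asymptotic to $L_1(1)/n$~\cite{Flajolet}. This proves (iii). Summing the tail in the original scale, we obtain the error of the $n$PN precession,
\begin{eqnarray}
\Phi-\sum_{j=0}^n\Phi_j\sim\frac{\lambda_s^{-n}}{n(\lambda_s-1)\sqrt\delta}~.
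\end{eqnarray}

As a check, consider the Schwarzschild case in the limit $\eps\to0$, where $\lambda_s=\cJ^2/16$ and $\delta=\frac12$. Eq.\,(\ref{Phiall}) gives $\Phi_n=2\pi\,(4n)!/[4^n(2n)!\,n!^2\cJ^{2n}]$. By Stirling's formula this is asymptotic to $\sqrt2\,(16/\cJ^2)^n/n$, in agreement with Eq.\,(\ref{large}).

\section{Summary}\label{sec:sum}

We have extended the quasi-Keplerian solution in the Reissner-Nordstr\"{o}m spacetime from the 2PN order to all orders, for a test particle of arbitrary charge. The parameters $a_r$, $e_r$ and $e_\phi$ are algebraic in the energy and angular momentum, and the orbit equation contains only even harmonics. For every stable bound orbit of a black hole with $|q|\le m$, the PN solutions converge geometrically to the exact motion. The rate is fixed by the value $\lambda_s$ of $1/c^2$ at which the orbit would reach the separatrix, and no complex singularity of the parameters (\ref{list}) lies closer to the origin.

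The eccentricities and the mean motion are obtained here as quotients of convergent quantities. We make no claim about the series found by expanding these quotients again, or about the Wagoner-Will form~\cite{Wagoner1976}, in which the precession is expanded into secular terms. Naked singularities, spinning black holes and the particle's self-force are also outside the scope of the proof.

\section*{References}

\begin{thebibliography}{99}

\bibitem{Hagihara1931}
Y.~Hagihara, Japan. J. Astron. Geophys. \textbf{8}, 67 (1931)

\bibitem{Grunau2011}
S.~Grunau, V.~Kagramanova, Phys. Rev. D \textbf{83}, 044009 (2011)

\bibitem{Hackmann2013}
E.~Hackmann, H.~Xu, Phys. Rev. D \textbf{87}, 124030 (2013)

\bibitem{Brumberg1972}
V.~Brumberg, \emph{Relativistic Celestial Mechanics} (Nauka, Moscow, 1972), in Russian

\bibitem{Wagoner1976}
R.V. Wagoner, C.M. Will, Astrophys. J. \textbf{210}, 764 (1976)

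\bibitem{Epstein1977}
R.~Epstein, Astrophys. J. \textbf{216}, 92 (1977)

\bibitem{Haugan1985}
M.P. Haugan, Astrophys. J. \textbf{296}, 1 (1985)

\bibitem{Damour1985}
T.~Damour, N.~Deruelle, Ann. Inst. H. Poincar\'{e} \textbf{43}, 107 (1985)

\bibitem{Damour1988}
T.~Damour, G.~Sch\"{a}fer, Nuovo Cimento B \textbf{101}, 127 (1988)

\bibitem{Schafer1993}
G.~Sch\"{a}fer, N.~Wex, Phys. Lett. A \textbf{174}, 196 (1993)

\bibitem{MGS2004}
R.M. Memmesheimer, A.~Gopakumar, G.~Sch\"{a}fer, Phys. Rev. D \textbf{70}, 104011 (2004)

\bibitem{YangLin2019}
B.~Yang, W.~Lin, Gen. Relativ. Gravit. \textbf{51}, 116 (2019), arXiv:1903.03432

\bibitem{YangJiangLin2022}
B.~Yang, C.~Jiang, W.~Lin, arXiv:2202.08264 (2022)

\bibitem{Yang2022b}
B.~Yang, C.~Jiang, G.~He, W.~Lin, Symmetry \textbf{14}, 2661 (2022)

\bibitem{Munna2020}
C.~Munna, arXiv:2008.10622 (2020)

\bibitem{Laxman2026}
M.~Laxman, arXiv:2612.12376 (2026)

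\bibitem{WangJia2024}
Q.~Wang, J.~Jia, arXiv:2312.15452 (2023)

\bibitem{Henry2026}
Q.~Henry, arXiv:2609.29907 (2026)

\bibitem{Kalin2020}
G.~K\"{a}lin, R.A. Porto, JHEP \textbf{02}, 120 (2020), arXiv:1911.09130

\bibitem{Walters2018}
S.J. Walters, Mon. Not. R. Astron. Soc. \textbf{480}, 3747 (2018)

\bibitem{Katsumata2024}
A.~Katsumata \emph{et al.}, arXiv:2408.12977 (2024)

\bibitem{LinJiang2014}
W.~Lin, C.~Jiang, Phys. Rev. D \textbf{89}, 087502 (2014)

\bibitem{WW}
E.T. Whittaker, G.N. Watson, \emph{A Course of Modern Analysis}, 4th edn. (Cambridge University Press, 1927), Chapters XXI and XXII

\bibitem{Marden}
M.~Marden, \emph{Geometry of Polynomials}, 2nd edn. (American Mathematical Society, 1966)

\bibitem{Flajolet}
P.~Flajolet, R.~Sedgewick, \emph{Analytic Combinatorics} (Cambridge University Press, 2009), Chapter VI

\end{thebibliography}

\end{document}
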